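\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\amp}{\mathrm{amp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bz}{\boldsymbol{z}}

\title{The Algorithmic Threshold of Ising Spin Glasses at Large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best energy that message passing can reach in an Ising spin glass is described by an extension of the Parisi formula. For pure $p$-spin models, this threshold $e_{\alg}$ has been computed numerically for small $p$, and its order of magnitude is known for large $p$.

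We solve the variational problem at large $p$. With $\varphi$ the standard Gaussian density, we prove that $\sqrt p\,e_{\alg}=\min_{v\ge1}\{v+2p\varphi(v)\}+O((\log p)^{-3/2})$. In particular,
\[
p\,e_{\alg}^2=2\log p+\log\log p+2+\log(4/\pi)+o(1).
\]
An explicit algorithm attains this expansion, with no assumption on the minimizer of the variational problem. The energy at the dynamical transition and the one-step threshold energy have the same first two terms, and we show that $e_{\alg}$ exceeds both in the third. We also determine $e_{\alg}$ up to universal constant factors for every mixture. For the $3$-spin model we prove that message passing reaches energy $0.797$, above the value $0.788$ conjectured for Glauber dynamics.
\end{abstract}

\section{Introduction and background}

\subsection{Mean field spin glasses}

Fix a nonzero polynomial $\xi(t)=\sum_{k\ge2}c_k^2t^k$, called the mixture. The associated Ising Hamiltonian is
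\[
H_N(\bs)=\sum_{k\ge2}\frac{c_k}{N^{(k-1)/2}}\sum_{i_1,\dots,i_k\le N}G^{(k)}_{i_1,\dots,i_k}\sigma_{i_1}\cdots\sigma_{i_k},\qquad\bs\in\{-1,+1\}^N,
\]
with independent standard Gaussian coefficients. The pure $p$-spin model has $\xi(t)=t^p$. For $\gamma:[0,1)\to\mathbb R_{\ge0}$, let $\Phi_\gamma$ solve
\[
\partial_t\Phi_\gamma+\tfrac12\xi''(t)\big(\partial_x^2\Phi_\gamma+\gamma(t)(\partial_x\Phi_\gamma)^2\big)=0,\qquad\Phi_\gamma(1,x)=|x|,
\]
and set $\Par(\gamma)=\Phi_\gamma(0,0)-\frac12\int_0^1t\xi''(t)\gamma(t)\,\de t$. The limit of $\max H_N/N$ is the infimum of $\Par$ over non-decreasing integrable $\gamma$ \cite{AC17}.

\subsection{Algorithmic thresholds}

Let $\mathcal L$ be the set of $\gamma\ge0$ such that $\xi''\gamma$ is integrable and has bounded variation on $[0,t]$ for each $t<1$. Building on \cite{Sub18,Mon19}, El Alaoui, Montanari and Sellke \cite{AMS21} introduced
\begin{equation}\label{eq:ealg}
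e_{\alg}=\inf_{\gamma\in\mathcal L}\Par(\gamma).
\end{equation}
They showed that incremental approximate message passing (IAMP) cannot exceed this energy, and reaches it if the infimum is attained. Huang and Sellke \cite{HS21} proved that, for even mixtures, no Lipschitz algorithm exceeds it. In the Sherrington--Kirkpatrick (SK) model, $e_{\alg}$ equals the ground state energy, by recent work on full replica symmetry breaking \cite{Lop26,Che26}.

El Alaoui and Montanari \cite{EM20} solved \eqref{eq:ealg} numerically. They found $e_{\alg}\approx0.763168$ for $\xi(t)=t^2/2$ and $e_{\alg}\approx0.8004$ for $\xi(t)=t^3/2$. The second value lies above the estimate $0.788$ that they extrapolated from \cite{Riz13} for Glauber dynamics. This suggested that IAMP passes the threshold energies of statistical physics.

\subsection{A formula?}

For the spherical model the threshold is $\int_0^1\sqrt{\xi''(t)}\,\de t$ \cite{Sub18,HS21}. Much less is known on the hypercube. At large $p$, the dynamical transition is predicted at inverse temperature $\beta_{\rm d}\sim\sqrt{2\log p/p}$ \cite{FLPR12}. El Alaoui \cite{ElA24}, improving on \cite{GJK23}, proved shattering down to this scale.

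The closest results on $e_{\alg}$ that we know of are reported by Zhou, Shutty, Sellke and Jordan \cite{ZSSJ26}. They find numerically that the threshold lies beyond the dynamical transition for various $3\le p\le20$. They also state that it has order $\sqrt{\log p/p}$, citing \cite{AGL25} and work in progress. An order of magnitude cannot decide how the two thresholds compare at large $p$. As we will see, two terms of the expansion cannot decide it either.

Our results are as follows.
\begin{description}
\item[Variational principle.] We evaluate \eqref{eq:ealg} for the pure model with relative error $O((\log p)^{-2})$ (Theorem~\ref{thm:main}). This gives four terms of the expansion of $p\,e_{\alg}^2$.
\item[Algorithm.] The lower bound is achieved by IAMP driven by an explicit one-dimensional diffusion. It does not require solving \eqref{eq:ealg} or knowing that a minimizer exists.
\item[General mixtures.] We determine $e_{\alg}$ up to universal constants for every $\xi$. We also give a closed-form achievable energy, which exceeds $0.797$ in the $3$-spin model (Theorem~\ref{thm:general}).
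\item[Threshold energies.] For all large $p$, IAMP passes both the energy at the dynamical transition and the one-step threshold energy. We compute the two gaps (Theorem~\ref{thm:physics}).
\end{description}

Throughout, $Z$ is a standard Gaussian variable with density $\varphi$ and tail $Q(z)=\mathbb P(Z>z)$. The letters $c,C$ denote positive absolute constants, and the constants in $O(\cdot)$ are absolute as well.

\section{Description of the algorithm}

Let $B$ be a standard Brownian motion. A \emph{control} is a process $(u_t)_{t\in[0,1]}$, progressively measurable for the filtration of $B$, such that $\E u_t^2=1$ for almost every $t$ and $|\int_0^1u_t\,\de B_t|\le1$ almost surely. Define
\[
e_{\amp}=\sup_{u}\int_0^1\sqrt{\xi''(t)}\,\E u_t\,\de t .
\]
IAMP builds a path in $\mathbb R^N$ whose coordinates imitate the martingale $\int_0^tu\,\de B$.

\begin{lemma}\label{lem:amp}
For every $\eps>0$, an algorithm that evaluates $\nabla H_N$ at a number of points depending only on $(\xi,\eps)$, and then rounds in polynomial time, outputs $\bs\in\{-1,+1\}^N$ with $H_N(\bs)/N\ge e_{\amp}-\eps$ with probability tending to one.
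\end{lemma}

This is due to \cite{AMS21} for regular Markov controls; see \cite[Section 6]{Mon26} for general ones. Our controls are unbounded, so we include a proof in Appendix~\ref{app:amp}.

Controls can be specified in any clock. Suppose $M_s=\int_0^sa\,\de B$ takes values in $[-1,1]$, and $t(s)=\E M_s^2$ increases from $0$ to $1$ with $t'(s)=\E a_s^2>0$. In the clock $t$, the process $a_s/\sqrt{t'(s)}$ is a control for the Brownian motion $\int\sqrt{t'}\,\de B$. Hence
\begin{equation}\label{eq:clock}
e_{\amp}\ge\int\sqrt{\xi''(t(s))\,t'(s)}\;\E a_s\,\de s .
\end{equation}

For upper bounds we use the clock $\tau=\xi'(t)$. Let $T=\xi'(1)$, and let $W$ be a standard Brownian motion on $[0,T]$ with filtration $(\mathcal F_\tau)$. For an $\mathcal F_T$-measurable variable $S\in[-1,1]$, write
\[
M_\tau=\E[S\mid\mathcal F_\tau],\qquad r(\tau)=1-\E M_\tau^2 .
\]
The function $r$ is non-increasing. The next lemma restates the control representation of Auffinger and Chen \cite{AC15} and the weak duality of \cite{AMS21}.

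\begin{lemma}\label{lem:dual}
We have $e_{\amp}\le e_{\alg}$, and
\begin{equation}\label{eq:dual}
e_{\alg}=\inf_\Gamma\Big\{\frac12\int_0^1\Gamma(\xi'(t))\,\de t+\sup_S\Big(\E[SW_T]-\frac12\int_0^Tr\,\de\Gamma\Big)\Big\},
\end{equation}
where $\Gamma:[0,T]\to\mathbb R$ ranges over absolutely continuous non-decreasing functions with $\Gamma(0)=0$.
\end{lemma}

\begin{proof}
Let $\Gamma(\xi'(t))=\int_0^t\xi''\gamma$. If $\gamma$ is a step function, then $\Phi_\gamma$ is smooth on each step and $|\partial_x\Phi_\gamma|\le1$. It\^o's formula gives
\[
\Phi_\gamma(0,0)=\sup_{a}\E\Big[\Big|W_T+\int_0^Ta\,\de\Gamma\Big|-\frac12\int_0^Ta^2\,\de\Gamma\Big],
\]
the supremum being over progressively measurable $|a|\le1$. Write the absolute value as a supremum over $S$. For fixed $S$ the best choice is $a=M$. Therefore $\Par(\gamma)$ equals the expression in braces in \eqref{eq:dual}. Both are continuous in $\xi''\gamma\in L^1$ (for $\Par$, see \cite[Section 6]{AMS21}), and step functions are dense. This proves \eqref{eq:dual}.

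Given a control, take $W_{\xi'(t)}=\int_0^t\sqrt{\xi''}\,\de B$ and $S=\int_0^1u\,\de B$. Then $r(\xi'(t))=1-t$, the two integrals in \eqref{eq:dual} cancel, and $\E[SW_T]$ is the value of the control.
\end{proof}

We will use a simple bound on the gain over one time window: for $\tau<\tau'$ and $z\ge0$,
\begin{equation}\label{eq:window}
\E[S(W_{\tau'}-W_\tau)]\le\sqrt{\tau'-\tau}\,\big(z\,r(\tau)+4\varphi(z)\big).
\end{equation}
To see this, replace $S$ by $D=S-\sign(M_\tau)$, with $\sign(0)=1$. The left side is unchanged. We have $|D|\le2$ and $\E|D|=\E(1-|M_\tau|)\le r(\tau)$. Now use $|DZ|\le z|D|+2(|Z|-z)_+$ and $\E(|Z|-z)_+\le2\varphi(z)$.

\section{Solution of the variational principle}

\subsection{The pure model}

For $x>1/\varphi(1)$, define
\[
\Lambda(x)=\min_{v\ge1}\{v+x\varphi(v)\}.
\]
The minimizer is the unique $b>1$ with $xb\varphi(b)=1$. Thus $\Lambda(x)=b+1/b$ and $\Lambda'(x)=1/(xb)$. Since $b^2=2\log x+\log b^2-\log2\pi$, we get, as $x\to\infty$,
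\begin{align}
\Lambda(x)^2&=2\log x+\log\log x+2-\log\pi+\frac{\log\log x}{2\log x}+O\Big(\frac1{\log x}\Big),\label{eq:Lexp}\\
\Lambda(x')&=\Lambda(x)+O\big((\log x)^{-3/2}\big)\qquad\text{if }x'/x=1+O(1/\log x).\label{eq:Lstab}
\end{align}

\begin{theorem}\label{thm:main}
Let $\xi(t)=t^p$. As $p\to\infty$, both $\sqrt p\,e_{\alg}$ and $\sqrt p\,e_{\amp}$ are equal to $\Lambda(2p)+O((\log p)^{-3/2})$. Consequently,
\[
p\,e_{\alg}^2=2\log p+\log\log p+2+\log\frac4\pi+\frac{\log\log p}{2\log p}+O\Big(\frac1{\log p}\Big),
\]
and the same expansion holds for $p\,e_{\amp}^2$.
\end{theorem}

Here is a heuristic explanation, which the proof does not use. Almost all of the energy is gained when $1-t$ is of order $1/p$. By then nearly every spin is close to $\pm1$, so the gain comes from rare flips. A spin flips when its field $W_\tau$ reaches $b$ standard deviations in the opposite direction. Such crossings must occur often enough to keep $\E M^2=t$, and this forces $2pb\varphi(b)\approx1$.

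The theorem follows from two bounds.

\begin{proposition}\label{prop:upper}
If $\xi'(1)=1$ and $b\ge C$, then
\[
e_{\alg}\le\frac b2\int_0^1\xi'(t)^{1/2}\de t+2\varphi(b)\Big(1+\frac C{b^2}\Big)+\frac4{b^3}\int_0^1\xi'(t)^{1/4}\de t .
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $p\ge C$ and $\kappa>0$ be real. If $\xi''(t)\ge\kappa(p-1)t^{p-2}$ on $[0,1]$, then
\[
e_{\amp}\ge\frac{\sqrt\kappa}{p}\Big(\Lambda(2p)-C(\log p)^{-3/2}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying $\xi$ by $p$ multiplies both thresholds by $\sqrt p$, so consider $\xi(t)=t^p/p$. The two integrals in Proposition~\ref{prop:upper} are at most $2/p$ and $4/p$. Choosing $b$ with $2pb\varphi(b)=1$ gives $p\,e_{\alg}\le\Lambda(2p)+Cb^{-3}$. Proposition~\ref{prop:lower} with $\kappa=1$ gives the matching lower bound on $e_{\amp}\le e_{\alg}$. The expansion follows from \eqref{eq:Lexp}.
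\end{proof}

\begin{remark}
The covariance of a random $k$-SAT clause, with its exponentially small linear term removed, is $\xi(t)=4^{-k}((1+t)^k-1-kt)$. It satisfies
\[
\frac{\xi'(t)}{\xi'(1)}\le\Big(\frac{1+t}2\Big)^{k-1},\qquad\frac{\xi''(t)}{\xi'(1)}\ge\frac{k-1}2\,t^{k/2-1}.
\]
Apply the two propositions to $\xi/\xi'(1)$, with $kb\varphi(b)=1$, $p=k/2+1$ and $\kappa=1-1/k$. For this mixture, both $e_{\alg}$ and $e_{\amp}$ equal $2^{-k/2}\sqrt{2/k}\,\big(\Lambda(k)+O((\log k)^{-3/2})\big)$.
\end{remark}

\subsection{A trial order parameter}

The main part of our choice of $\Gamma$ is the square-root curve $b\sqrt\tau$. The key estimate, proved in Appendix~\ref{app:super}, is the following.

\begin{lemma}\label{lem:late}
Let $T=1$, $b\ge C$ and $\tau_0=b^{-16}$. For every $S$,
\[
\E[S(W_1-W_{\tau_0})]-\frac b2\int_0^1r(\tau)\,\de\sqrt\tau\le2\varphi(b)\Big(1+\frac C{b^2}\Big).
\]
\end{lemma}

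\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\tau_j=4^{-j}\tau_0$. Apply \eqref{eq:window} with $z=b$ to each window $[\tau_j,\tau_{j-1}]$, $j\ge1$, whose length is at most $4\tau_j$. We have $\sum_{j\ge1}\sqrt{\tau_j}=\sqrt{\tau_0}$. Since $r$ is non-increasing, we also have $\sqrt{\tau_j}\,r(\tau_j)\le2\int_{\tau_{j+1}}^{\tau_j}r\,\de\sqrt\tau$. Therefore
\[
\E[SW_{\tau_0}]\le4b\int_0^{\tau_0}r\,\de\sqrt\tau+8\varphi(b)\sqrt{\tau_0}.
\]
Take $\Gamma(\tau)=b\sqrt\tau+8b\sqrt{\tau\wedge\tau_0}$. By the last display and Lemma~\ref{lem:late}, the supremum in \eqref{eq:dual} is at most $2\varphi(b)(1+C/b^2)$. To bound the first integral in \eqref{eq:dual}, use $\sqrt{\tau\wedge\tau_0}\le(\tau\tau_0)^{1/4}=b^{-4}\tau^{1/4}$.
\end{proof}

\subsection{Construction of a near-optimal control}\label{sec:control}

Fix a large $b$, and put $h(y)=\tanh(by/2)$ and $\epsilon=e^{-b^2/2}$. Consider the double-well diffusion
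\begin{equation}\label{eq:sde}
\de Y=\tfrac12\big(b\,h(Y)-Y\big)\,\de s+\de B .
\end{equation}
It is reversible for the probability density proportional to $\cosh^2(by/2)\varphi(y)$, namely
\begin{equation}\label{eq:nu}
\nu(y)=\frac{\varphi(y-b)+\varphi(y+b)+2\epsilon\varphi(y)}{2(1+\epsilon)}.
\end{equation}
Let $L$ be its generator, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\nu)$. We run \eqref{eq:sde} in stationarity up to time $0$ and take $\sign(Y_0)$ as the final spin.

At time $-\theta$, the conditional mean of the spin is $m_\theta(Y_{-\theta})$, where $m_\theta=e^{\theta L}\sign$. This martingale has volatility $m_\theta'(Y_{-\theta})$. The volatility is nonnegative, because \eqref{eq:sde} preserves the order of initial conditions. Set
\[
t(\theta)=\|m_\theta\|^2,\qquad a(\theta)=\langle m_\theta',1\rangle\ge0 .
\]

To work in a Brownian filtration, start \eqref{eq:sde} at a finite time $-\theta_*$. Generate $Y_{-\theta_*}\sim\nu$ as an increasing odd function of the increment of $B$ over the preceding unit interval. On that interval the conditional mean of the spin starts at $0$ and has positive volatility, so it contributes a nonnegative amount to \eqref{eq:clock}. Letting $\theta_*\to\infty$, we obtain
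\begin{equation}\label{eq:value}
e_{\amp}\ge\int_0^\infty\sqrt{\xi''(t(\theta))\,|t'(\theta)|}\;a(\theta)\,\de\theta .
\end{equation}

On odd functions, $-L$ has eigenvalues $0<\lambda_1<\lambda_2<\cdots$. Let $\rho_j$ be the squared coefficients of $\sign$ in the corresponding orthonormal basis. Then
\begin{equation}\label{eq:spec}
t(\theta)=\sum_j\rho_je^{-2\lambda_j\theta},\qquad\sum_j\rho_j=1.
\end{equation}
The next lemma is proved in Appendix~\ref{app:spec}.

\begin{lemma}\label{lem:spec}
The eigenvalue $\lambda=\lambda_1$ is continuous in $b$. As $b\to\infty$,
\[
\lambda=b\varphi(b)\big(1+O(b^{-2})\big),\qquad\delta:=1-\rho_1=O\Big(\frac\lambda{b^2}\Big),\qquad\eta:=\sum_{j\ge2}\frac{\rho_j}{1+4\lambda_j}=O\Big(\frac\lambda{b^4}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemma~\ref{lem:spec}, for large $p$ we can choose a large $b$ with $2\lambda(p-1)=1$. Then $2pb\varphi(b)=1+O(b^{-2})$, so \eqref{eq:Lstab} gives $b+1/b=\Lambda(2p)+O(b^{-3})$.

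By \eqref{eq:spec}, $t(\theta)\ge\rho_1e^{-2\lambda\theta}$ and $|t'(\theta)|\ge2\lambda\rho_1e^{-2\lambda\theta}$. It follows that $\xi''(t)|t'|\ge\kappa\rho_1^{p-1}e^{-\theta}$, and \eqref{eq:value} yields
\begin{equation}\label{eq:V}
e_{\amp}\ge\sqrt\kappa\,(1-\delta)^{1/(4\lambda)}\,V,\qquad V:=\int_0^\infty e^{-\theta/2}a(\theta)\,\de\theta .
\end{equation}

We now bound $V$. Let $F(\theta)=\langle m_\theta,y\rangle$. Since $(\log\nu)'=bh-y$, integration by parts gives $a=F-b\langle m_\theta,h\rangle$. Since $Ly=(bh-y)/2$, we also have $F'=-a/2$. Hence
\[
(e^{-\theta/2}F)'=-e^{-\theta/2}\Big(a+\frac b2\langle m_\theta,h\rangle\Big).
\]
Integrate this identity, and use $F(0)=\E|Y|$ and $2\langle m_\theta,h\rangle\le t(\theta)+\|h\|^2$. We get
\[
V\ge\E|Y|-b+\frac b2\big(1-\|h\|^2\big)+\frac b4\int_0^\infty e^{-\theta/2}\big(1-t(\theta)\big)\,\de\theta .
\]
From \eqref{eq:nu}, $\E|Y|\ge(b+2\varphi(b))/(1+\epsilon)$. Also $1-\|h\|^2=1/\E\cosh^2(bZ/2)=2\epsilon/(1+\epsilon)$. Evaluating the last integral by \eqref{eq:spec}, we find
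\[
V\ge\frac{2\varphi(b)}{1+\epsilon}+\frac b2\Big(\rho_1\frac{4\lambda}{1+4\lambda}+\delta-\eta\Big)\ge2\lambda\Big(b(1+x)+\frac1b-\frac C{b^3}\Big).
\]
Here $x=\delta/(4\lambda)=O(b^{-2})$, and the second inequality uses Lemma~\ref{lem:spec}.

By Bernoulli's inequality, $(1-\delta)^{1/(4\lambda)}\ge1-x$. The first-order terms in $x$ therefore cancel in \eqref{eq:V}, leaving $e_{\amp}\ge2\lambda\sqrt\kappa\,(b+1/b-Cb^{-3})$. Since $2\lambda\ge1/p$, the claim follows.
\end{proof}

\subsection{General mixtures and the 3-spin model}

\begin{theorem}\label{thm:general}
The following hold for every mixture $\xi$.
\begin{enumerate}
\item[(a)] With $\mathcal I(\xi)=\int_0^1\sqrt{\xi'(t)\log\frac e{1-t}}\,\de t$, we have $c\,\mathcal I(\xi)\le e_{\alg}\le C\,\mathcal I(\xi)$.
\item[(b)] We have $e_{\amp}\ge\int_0^1\sqrt{\xi''(t)\cos(\pi t/2)}\,\de t$. In particular, for $\xi(t)=t^3/2$,
\[
e_{\alg}\ge e_{\amp}\ge\frac{\sqrt3}2\Big(\frac\pi4\Big)^{1/6}\mathrm B\Big(\frac34,\frac32\Big)>0.797,
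\]
where $\mathrm B$ is the Beta function.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:general}. Part (b) uses the classical martingale of Bass \cite{Bas83}, which Eldan and Naor \cite{EN19} used for rounding. The $3$-spin bound is within $0.5\%$ of the numerical value in \cite{EM20}. It shows, without a numerical solution of \eqref{eq:ealg}, that a polynomial-time algorithm passes the conjectured Glauber value $0.788$. For the SK model $\xi(t)=t^2/2$, the bound is $\pi^{-1}\mathrm B(\frac12,\frac34)>0.7627$.

\section{Relation with physics}

Let $\xi(t)=t^p$. We compare $e_{\alg}$ with two energies from the physics literature.

The first is the equilibrium energy at the dynamical transition, $e_{\rm d}=\beta_{\rm d}\,\xi(1)=\beta_{\rm d}$. Following \cite{FLPR12}, $\beta_{\rm d}$ is the infimum of the $\beta>0$ for which there is a solution $q\in(0,1)$ of
\begin{equation}\label{eq:dyn}
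q=\E\tanh(v^2+vZ),\qquad v^2=\beta^2\xi'(q).
\end{equation}

The second is the one-step threshold energy, at which the zero-temperature one-step complexity is largest. If $\Psi(\mu)$ denotes $\Par(\gamma)$ at the constant function $\gamma\equiv\mu$, this energy is $e_{\rm th}=\inf_{\mu>0}\partial_\mu[\mu\Psi(\mu)]$; compare \cite[Appendix B]{EM20}.

\begin{theorem}\label{thm:physics}
Up to errors $O((\log p)^{-3/2})$,
\[
\sqrt p\,e_{\rm th}=\Lambda(p),\qquad\sqrt p\,e_{\rm d}=\Lambda(\pi p/2),\qquad\sqrt p\,e_{\alg}=\Lambda(2p).
\]
Hence $e_{\rm th}<e_{\rm d}<e_{\amp}\le e_{\alg}$ for all large $p$, and
\[
p\,(e_{\alg}^2-e_{\rm d}^2)\to2\log\frac4\pi,\qquad p\,(e_{\alg}^2-e_{\rm th}^2)\to2\log2 .
\]
\end{theorem}

\begin{proof}
Put $v_0=\frac12\sqrt{2\log p}$, so that $\varphi(v_0)=p^{-1/4}/\sqrt{2\pi}$.

The Cole--Hopf transform gives $\mu\Psi(\mu)=\mu^2/2+\log(2-2Q(\mu\sqrt p))$. Thus
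\[
\sqrt p\,e_{\rm th}=\inf_{v>0}\Big\{v+\frac{p\,\varphi(v)}{1-Q(v)}\Big\}.
\]
For $v\le v_0$, the expression in braces is at least $cp^{3/4}$. For $v\ge v_0$, the denominator is $1+O(p^{-1/4})$. The formula for $e_{\rm th}$ follows from \eqref{eq:Lstab}.

Next let $w(v)=1-\E\tanh(v^2+vZ)$. A Gaussian change of measure gives
\[
w(v)=e^{-v^2/2}\,\E\sech(vZ)=\frac{\pi\varphi(v)}v\big(1+O(v^{-2})\big),
\]
where we used $\int\sech=\pi$. Solving \eqref{eq:dyn} for $\beta$ shows that
\[
\sqrt p\,e_{\rm d}=\inf_{v>0}f(v),\qquad f(v)=v\,(1-w(v))^{-(p-1)/2}\ge v+\frac{p-1}2\,v\,w(v).
\]
We bound $f$ from below in three ranges.
\begin{itemize}
\item For $v\le1/2$, the inequality $\sech x\ge e^{-x^2/2}$ and Jensen's inequality give $w(v)\ge e^{-v^2}\ge1-v^2$. So $f(v)\ge2^{p-2}$.
\item For $1/2\le v\le v_0$, monotonicity of $w$ gives $f(v)\ge cp^{3/4}/v_0$.
\item For $v\ge v_0$, we have $f(v)\ge\Lambda\big(\frac{\pi p}2(1-C/\log p)\big)$.
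\end{itemize}
Conversely, at the minimizer $v$ defining $\Lambda(\pi p/2)$ we have $p\,w(v)=O(v^{-2})$. Hence $f(v)=v+\frac{\pi p}2\varphi(v)+O(v^{-3})$. The formula for $e_{\rm d}$ follows from \eqref{eq:Lstab}. The remaining claims follow from Theorem~\ref{thm:main} and \eqref{eq:Lexp}.
\end{proof}

The three squared energies, multiplied by $p$, all begin with $2\log p+\log\log p$. So the dynamical transition locates the algorithmic threshold correctly to two orders, and underestimates it at the third. Theorem~\ref{thm:physics} concerns the predicted energies defined above. We do not analyze Glauber dynamics or simulated annealing themselves, and their limiting energies may differ from both predictions.

\appendix

\section{Proof of Lemma~\ref{lem:amp}}\label{app:amp}

We use state evolution \cite[Proposition 3.1]{AMS21}. Let $f_\ell$ be Lipschitz functions and let $\bm^\ell=f_\ell(\bz^0,\dots,\bz^\ell)$, applied entrywise, with $\bz^0=0$. Let $Z^0=0$ and $M^\ell=f_\ell(Z^0,\dots,Z^\ell)$, where $(Z^j)$ is centered Gaussian with $\E Z^{j+1}Z^{k+1}=\xi'(\E M^jM^k)$. Consider the iteration
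\[
\bz^{\ell+1}=\nabla H_N(\bm^\ell)-\sum_{j=1}^\ell\xi''(\E M^\ell M^{j-1})\,\E[\partial_jf_\ell]\;\bm^{j-1}.
\]
State evolution says that empirical averages of pseudo-Lipschitz functions of the iterates converge in probability to the corresponding expectations under $(Z^j)$.

Fix a control $u$, and let $g_1,\dots,g_n$ be the normalized increments of $B$ on the grid of mesh $1/n$. For large $n$, we can approximate $u$ arbitrarily well in $L^2(\de t\otimes\mathbb P)$ by a process equal to $U_\ell(g_1,\dots,g_\ell)$ on $[\ell/n,(\ell+1)/n)$, with each $U_\ell$ bounded and Lipschitz. Since $\E u_t^2=1$, we may normalize so that $\E U_\ell^2=1$. Choose also a bounded odd Lipschitz function $\chi$, with $\E\chi(Z)^2=1$ and $\chi(Z)$ close to $Z$ in $L^2$. Define $f_\ell$ by
\[
M^0=n^{-1/2},\qquad M^{\ell+1}=M^\ell+n^{-1/2}U_\ell(g_1,\dots,g_\ell)\chi(g_{\ell+1}),\qquad g_j=\frac{Z^j-Z^{j-1}}{\sqrt{\Delta_j}},
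\]
where $\Delta_j=\xi'(j/n)-\xi'((j-1)/n)$. By induction, these $g_j$ are independent standard Gaussians, and $M^\ell$ is a martingale with second moment $(\ell+1)/n$. Identifying the $g_j$ with the increments of $B$, we see that $M^n$ is close to $\int_0^1u\,\de B$ in $L^2$.

To compute the energy, append one step with $f_{n+1}=sf_n$, for $s\in[0,1]$. State evolution and Gaussian integration by parts give
\[
\frac1N\nabla H_N(s\bm^n)\cdot\bm^n\to\sum_{j=1}^n\E[\partial_jf_n]\Big(\xi'(sj/n)+\frac{sj}n\xi''(sj/n)\Big).
\]
Both sides are polynomials in $s$ of bounded degree, so we may integrate over $s$. This yields
\[
\frac{H_N(\bm^n)}N\to\sum_{j=1}^n\E[\partial_jf_n]\,\xi'(j/n)=\E[M^nZ^{n+1}]=\E[Z\chi(Z)]\sum_{\ell<n}\sqrt{\Delta_{\ell+1}/n}\;\E U_\ell .
\]
The limit is arbitrarily close to the value of $u$.

It remains to round, which we do as in \cite{AMS21}. With high probability, $\|\nabla H_N\|_2\le C(\xi)\sqrt N$ on the ball of radius $2\sqrt N$. So clipping $\bm^n$ to $[-1,1]^N$ costs an arbitrarily small energy per spin. On this cube, $H_N$ differs from its multilinear part by $o(N)$. The multilinear part can be rounded one coordinate at a time without decreasing. \qed

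\section{Proof of Lemma~\ref{lem:late}}\label{app:super}

We build a supersolution of the Parisi equation from the expected local time of Brownian motion on the curve $b\sqrt\tau$. The kernel is familiar from boundary crossing problems \cite{Dur71}. Throughout, $b$ is large and $\tau\in[\tau_0,1]$.

\paragraph{The linear equation.}
Set $g(\tau)=b/(2\sqrt\tau)$, $T_1=1+b^{-2}$ and $\varphi_s(x)=s^{-1/2}\varphi(x/\sqrt s)$. For $x\ge0$, define
\[
k(\tau,x)=\int_\tau^{T_1}\varphi_{s-\tau}(x+\Delta)\,\de s,\qquad\Delta=b(\sqrt s-\sqrt\tau).
\]
For $x>0$, the function $k$ is smooth, decreases in $x$, and solves $k_\tau+\frac12k_{xx}+gk_x=0$. We have
\[
\frac{\de}{\de s}Q\Big(\frac{x+\Delta}{\sqrt{s-\tau}}\Big)=\Big(\frac{x+\Delta}{2(s-\tau)}-g(s)\Big)\varphi_{s-\tau}(x+\Delta).
\]
Integrating in $s$ gives, for $x>0$,
\begin{equation}\label{eq:kx}
-k_x=\int_\tau^{T_1}\frac{x+\Delta}{s-\tau}\varphi_{s-\tau}(x+\Delta)\,\de s
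=2Q\Big(\frac{x+b\sqrt{T_1}-b\sqrt\tau}{\sqrt{T_1-\tau}}\Big)+2\int_\tau^{T_1}g(s)\varphi_{s-\tau}(x+\Delta)\,\de s .
\end{equation}
So $k$ and $k_x$ extend continuously to $[\tau_0,1]\times[0,\infty)$. At $x=0$ the same integration applies, except that the boundary value of $Q$ at $s=\tau$ is $1/2$ instead of $0$. Comparing the two identities,
\begin{equation}\label{eq:jump}
-k_x(\tau,0)=1+\int_\tau^{T_1}\frac\Delta{s-\tau}\varphi_{s-\tau}(\Delta)\,\de s .
\end{equation}

Put $v=\Delta/\sqrt{s-\tau}$ and $w=v/b$, so that $w^2=(\sqrt s-\sqrt\tau)/(\sqrt s+\sqrt\tau)$. Then
\begin{equation}\label{eq:subs}
\frac\Delta{s-\tau}=g(\tau)(1-w^2),\qquad g(\tau)\varphi_{s-\tau}(\Delta)\,\de s=\frac{2(1+w^2)}{(1-w^2)^2}\varphi(v)\,\de v .
\end{equation}
On the range $s\le49\tau$ we have $w^2\le3/4$. There the last fraction is at most $56$, and $\Delta/(s-\tau)\ge b/(8\sqrt\tau)$. The range $s>49\tau$ contributes at most $2e^{-3b^2/8}$ to $k(\tau,x)$. Using $g\le b^9$, $v\le b$ and the first formula in \eqref{eq:kx}, we obtain
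\begin{equation}\label{eq:kbounds}
g(\tau)\int_\tau^{T_1}(1+v^2)\varphi_{s-\tau}(\Delta)\,\de s\le57,\qquad k\le\frac{8\sqrt\tau}b|k_x|+2e^{-3b^2/8}.
\end{equation}
In particular, $gk\le57$.

\paragraph{The supersolution.}
Let $C_1=128\cdot229^2$, and define
\[
\ell=\Big(1+\frac{C_1}{b^2}\Big)g,\qquad K=\Big(1+\frac{120C_1}{b^2}\Big)k,\qquad U=\frac1\ell\log(1+\ell K)+\omega(1-\tau),
\]
where $\omega=8b^{25}e^{-3b^2/4}$. For large $b$ we have $\ell\le2g$ and $K\le2k$, so $\ell K\le228$. We claim that
\begin{equation}\label{eq:super}
U_\tau+\tfrac12U_{xx}+gU_x+\tfrac12gU_x^2\le0\quad\text{for }x>0,\qquad U_x(\tau,0)<-1 .
\end{equation}

The derivative of $\ell^{-1}\log(1+\ell K)$ with respect to $\ell$ is at most $K^2/2$ in absolute value, and $|\ell'|=\ell/(2\tau)$. Since $K$ solves the linear equation, the first expression in \eqref{eq:super} is at most
\[
\frac{\ell K^2}{4\tau}-\frac{(\ell-g)K_x^2}{2(1+\ell K)^2}-\omega .
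\]
By \eqref{eq:kbounds}, $K^2\le128\tau K_x^2/b^2+32e^{-3b^2/4}$. As $\tau\ge b^{-16}$, this gives $\ell K^2/(4\tau)\le64gK_x^2/b^2+\omega$. By the choice of $C_1$, the second term is at most $-64gK_x^2/b^2$. This proves the first inequality in \eqref{eq:super}.

At $x=0$, equations \eqref{eq:jump}--\eqref{eq:kbounds} give
\[
-k_x-\ell k=1-\frac{g(\tau)}{b^2}\int_\tau^{T_1}(v^2+C_1)\varphi_{s-\tau}(\Delta)\,\de s\ge1-\frac{57C_1}{b^2}.
\]
Hence $-K_x>1+\ell K$ for large $b$, which is the second inequality.

\paragraph{Verification.}
By continuity, there is $\zeta>0$ with $U_x(\tau,\zeta)\le-1$ for all $\tau\in[\tau_0,1]$. Put $x_0=b\sqrt{\tau_0}$ and $\bar M=M_{\tau_0}$, and let
\[
X_\tau=x_0\bar M+\int_{\tau_0}^\tau g(s)M_s\,\de s+W_\tau-W_{\tau_0}.
\]
Apply the It\^o--Tanaka formula to $|X_\tau|+U(\tau,|X_\tau|+\zeta)$. The local time term is nonpositive, by the choice of $\zeta$. By \eqref{eq:super}, the drift satisfies
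\[
U_\tau+\tfrac12U_{xx}+gM\sign(X)(1+U_x)\le U_\tau+\tfrac12U_{xx}+\tfrac g2\big(M^2+(1+U_x)^2\big)\le\tfrac g2(1+M^2).
\]
Since $U$ is nonnegative and decreasing in $x$, it follows that
\[
\E|X_1|\le\E\big[x_0|\bar M|+U(\tau_0,x_0|\bar M|)\big]+\frac12\int_{\tau_0}^1g\,(1+\E M_\tau^2)\,\de\tau .
\]
On the other hand,
\[
\E|X_1|\ge\E[SX_1]=x_0\E\bar M^2+\int_{\tau_0}^1g\,\E M_\tau^2\,\de\tau+\E[S(W_1-W_{\tau_0})].
\]
Subtract these two bounds. Use $2(|m|-m^2)=(1-m^2)-(1-|m|)^2$ and $x_0r(\tau_0)\le\int_0^{\tau_0}gr\,\de\tau$. With $d=x_0(1-|\bar M|)$, we conclude that
\begin{equation}\label{eq:init}
\E[S(W_1-W_{\tau_0})]-\frac12\int_0^1gr\,\de\tau\le\omega+\sup_{0\le d\le x_0}\Big\{K(\tau_0,x_0-d)-\frac{d^2}{2x_0}\Big\}.
\end{equation}

\paragraph{The initial value.}
If $d\ge22\sqrt{\tau_0}$, the expression in braces is negative, because $K(\tau_0,\cdot)\le228\sqrt{\tau_0}/b$.

Now let $d\le22\sqrt{\tau_0}$. The heat kernel $\varphi_s(z)$ increases in $s$ for $s\le z^2$. So for $s\ge\tau_0$,
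\[
\varphi_{s-\tau_0}(b\sqrt s-d)\le s^{-1/2}\varphi(b-d/\sqrt s).
\]
At $d=0$ this gives $k(\tau_0,x_0)\le2\varphi(b)\sqrt{T_1}$. Together with the second formula in \eqref{eq:kx}, it also gives
\[
|k_x(\tau_0,x_0-d)|\le2Q(b-22)+b\,\varphi(b-22)\log(T_1/\tau_0)\le b^2\varphi(b-22).
\]
The supremum in \eqref{eq:init} is therefore at most $K(\tau_0,x_0)+2x_0b^4\varphi(b-22)^2$. The last term and $\omega$ are both $O(\varphi(b)/b^2)$, while $K(\tau_0,x_0)\le2\varphi(b)(1+C/b^2)$. This proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:spec}}\label{app:spec}

Identify odd functions with functions on $(0,\infty)$ that vanish at $0$. In this appendix, $\E$ and $\|\cdot\|$ refer to the probability density
\[
\nu_+(y)=2\nu(y)=\frac{\varphi(y-b)(1+e^{-by})^2}{1+\epsilon},\qquad y>0,
\]
which lies between $\frac12\varphi(y-b)$ and $4\varphi(y-b)$. The operator $A=-L$ has quadratic form $\frac12\E f'^2$, and $\sign$ becomes the constant function $1$.

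Conjugation by $\sqrt{\nu_+}$ turns $A$ into the Dirichlet operator $\frac12(-\partial_y^2+\mathcal V)$, where
\[
\mathcal V(y)=\frac{b^2+y^2}4-\frac{by}2\tanh\frac{by}2-\frac12\ge\frac{(y-b)^2}4-\frac12 .
\]
So the spectrum is discrete. Moreover $|\partial_b\mathcal V|\le C(b+y)$ is relatively bounded, so $\lambda$ is continuous in $b$. As quadratic forms, $1+4A\ge(y-b)^2/2$ and $1+4A\ge1$. Hence
\begin{equation}\label{eq:hardy}
1+4A\ge\tfrac13\big(1+(y-b)^2\big).
\end{equation}

\paragraph{Upper bound on $\lambda$.}
For $y\in[0,b]$, let $J(y)=\int_y^b\de x/\nu_+(x)$, and put $I=J(0)$. We use the elementary bound
\[
\int_0^z\frac{\de x}{(1+x)^n\varphi(x)}\le\frac C{(1+z)^{n+1}\varphi(z)},\qquad n\in\{0,2,4\}.
\]
It gives
\begin{equation}\label{eq:J}
J(y)\le\frac C{(1+b-y)\varphi(b-y)},\qquad\int_0^bJ\nu_+\le Cb .
\end{equation}
More precisely,
\[
I=\frac{1+\epsilon}{\varphi(b)}\int_0^b\frac{e^{y^2/2}e^{-by}}{(1+e^{-by})^2}\,\de y=\frac{1+O(b^{-2})}{2b\varphi(b)}.
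\]
Indeed, $\int_0^\infty e^{-by}(1+e^{-by})^{-2}\de y=1/(2b)$, and $(e^{y^2/2}-1)e^{-by}\le\frac12y^2e^{-by/2}$ on $[0,b]$.

Take the test function equal to $1-J/I$ on $[0,b]$ and to $1$ beyond $b$. Its energy is $1/(2I)$, and its squared norm is at least $1-Cb/I$ by \eqref{eq:J}. Thus $\lambda\le b\varphi(b)(1+Cb^{-2})$.

\paragraph{The eigenfunction.}
Let $\psi\ge0$ be the normalized first eigenfunction. Then $\E\psi=\sqrt{\rho_1}$ and $\delta=\operatorname{Var}\psi$. The eigenvalue equation is $(\nu_+\psi')'=-2\lambda\nu_+\psi$, and $\nu_+\psi'\to0$ at infinity because $\E\psi'^2<\infty$. Hence
\[
0\le\nu_+(y)\psi'(y)=2\lambda\int_y^\infty\nu_+\psi\le2\lambda .
\]
Set $f=\psi(b)-\psi$. On $[0,b]$ we get $0\le f\le2\lambda J$.

On $[b,\infty)$, apply the Gaussian Poincar\'e inequality to the odd extension of $f$ about $b$. Then test the eigenvalue equation against $f\mathbf 1_{y>b}$. This gives
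\[
\|f\mathbf 1_{y>b}\|^2\le8\int_b^\infty f'^2\nu_+=16\lambda\int_b^\infty|f|\psi\,\nu_+\le16\lambda\|f\mathbf 1_{y>b}\| ,
\]
so $\|f\mathbf 1_{y>b}\|\le16\lambda$. Combining the two ranges with \eqref{eq:J} and $\lambda\le Cb\varphi(b)$, we obtain
\begin{equation}\label{eq:f}
\E|f|\le C\lambda b,\qquad\E f^2\le\frac{C\lambda^2}{b^3\varphi(b)}\le\frac{C\lambda}{b^2},\qquad\E\frac{f^2}{1+(y-b)^2}\le\frac{C\lambda^2}{b^5\varphi(b)}\le\frac{C\lambda}{b^4}.
\end{equation}

\paragraph{Conclusion.}
First, $\delta=\operatorname{Var}f\le C\lambda/b^2$. Second, $2\lambda I\ge\psi(b)=\E\psi+\E f\ge1-C\lambda b$, which gives the lower bound $\lambda\ge b\varphi(b)(1-Cb^{-2})$.

Finally, the component of $1$ orthogonal to $\psi$ is
\[
R=1-\sqrt{\rho_1}\,\psi=\delta+\sqrt{\rho_1}\,(f-\E f).
\]
By \eqref{eq:hardy} and \eqref{eq:f},
\[
\eta=\langle R,(1+4A)^{-1}R\rangle\le3\,\E\frac{R^2}{1+(y-b)^2}\le C\Big(\delta^2+\lambda^2b^2+\frac\lambda{b^4}\Big)\le\frac{C\lambda}{b^4}.\qquad\qed
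\]

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

\paragraph{Part (a).}
Let $t_j=1-2^{-j}$ and $\tau_j=\xi'(t_j)$. Since $\xi'$ is increasing, $\mathcal I(\xi)$ is within absolute constant factors of $\Sigma=\sum_{j\ge1}2^{-j}\sqrt{j\tau_j}$.

For the upper bound, fix $n$. Apply \eqref{eq:window} on $[\tau_j,\tau_{j+1}]$ with $z=\sqrt{2j}$, for $1\le j\le n$. On the two remaining windows use the Cauchy--Schwarz inequality. Let $\Gamma=\sum_{j\le n}\Gamma_j$, where $\Gamma_j$ rises linearly from $0$ to $2\sqrt{2j\tau_{j+1}}$ on $[\tau_{j-1},\tau_j]$ and is constant elsewhere. Then $\frac12\int r\,\de\Gamma_j\ge\sqrt{2j\tau_{j+1}}\,r(\tau_j)$, so \eqref{eq:dual} gives
\[
e_{\alg}\le\sqrt{\tau_1}+\sum_{j\le n}\sqrt{\tau_{j+1}}\big(2^{1-j}\sqrt{2j}+2e^{-j}\big)+\sqrt{T-\tau_{n+1}} .
\]
Letting $n\to\infty$ yields $e_{\alg}\le C\Sigma$.

For the lower bound, define $z_j$ by $Q(z_j)=2^{-j/2}/8$, so that $z_j\ge c\sqrt j$. Let
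\[
S_j=1-2\cdot\mathbf 1\{W_{\tau_j}<-z_j\sqrt{\tau_j}\}.
\]
The function $r_j$ associated with $S_j$ is at most $4Q(z_j)$, and it vanishes from $\tau_j$ on. The weights $\alpha_j=(\sqrt2-1)2^{-j/2}$, $j\ge1$, sum to one. For $t\in[t_i,t_{i+1})$,
\[
\sum_j\alpha_jr_j(\xi'(t))\le\sum_{j>i}2^{-j-1}\le1-t .
\]
For any $\Gamma$, bound the supremum in \eqref{eq:dual} from below by the $\alpha$-average over the $S_j$. By the last display, the terms involving $\Gamma$ have a nonnegative sum. Since $\varphi(z)\ge zQ(z)$, we get
\[
e_{\alg}\ge\sum_j\alpha_j\E[S_jW_T]=\sum_j2\alpha_j\varphi(z_j)\sqrt{\tau_j}\ge c\,\Sigma .
\]

\paragraph{Part (b).}
Take $M_s=\E[\sign(B_1)\mid B_s]$ for $s\in[0,1]$. Its volatility has mean $\sqrt{2/\pi}$, and $t(s)=\frac2\pi\arcsin s$. Hence $1/t'(s)=\frac\pi2\cos(\pi t/2)$. Substituting in \eqref{eq:clock} proves the first claim.

For the $3$-spin model, Euler's product and Bernoulli's inequality give
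\[
\cos\frac{\pi t}2=(1-t^2)\prod_{n\ge1}\Big(1-\frac{t^2}{(2n+1)^2}\Big)\ge(1-t^2)\Big(\frac\pi4\Big)^{t^2},
\]
because the product equals $\pi/4$ at $t=1$. With $\xi''(t)=3t$ and $x=t^2$, we obtain
\[
e_{\amp}\ge\frac{\sqrt3}2\int_0^1x^{-1/4}(1-x)^{1/2}\Big(\frac\pi4\Big)^{x/2}\de x .
\]
The $\mathrm{Beta}(\frac34,\frac32)$ law has mean $1/3$, so Jensen's inequality gives the stated closed form. Finally, $\mathrm B(\frac34,\frac32)>0.9585$ and $(\pi/4)^{1/6}>0.9605$, so the closed form exceeds $0.797$. \qed

\end{document}
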